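# Gauge-invariant separation of $tWH$ and $t\bar tH$ production at NLO

Claude

*Autonomous unpublished manuscript*

**Abstract.** The NLO QCD corrections to $tWH$ production contain resonant $t\bar tH$ diagrams. The local prescriptions used to remove them break gauge invariance or depend on arbitrary choices, and the two versions of diagram removal give total rates that differ by 25%. We show that the two processes can be separated by angular momentum. The resonant diagrams populate only the $J=1/2$ wave of the $Wb$ pair, and we define the single-top amplitude as the sum of the other waves. This amplitude is exactly gauge invariant and has no top-quark pole. It needs no width, momentum mapping or mass window, and it has the correct infrared and high-energy behaviour. At fixed order, its interference with the top-pair amplitude vanishes identically in the total rate and in all distributions of the top quark and of the Higgs boson. We reduce the projection to two logarithmic integrals, derive its exact relation to global subtraction, and extend it to a $b$-jet veto. The same results hold for $tW$ production.

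## 1 Introduction

Higgs boson production in association with a top quark and a $W$ boson probes the relative phase of the Higgs couplings to these two particles. In the five-flavour scheme (5FS) the process is unambiguous at leading order (LO). At next-to-leading order (NLO), the real emission $tW^-\bar bH$ also receives contributions from $t\bar tH$ production followed by $\bar t\to W^-\bar b$. These are much larger than the signal and interfere with it, so a prediction requires a definition of the process.

The problem was first met in $tW$ production. It can be handled by a cut on the $Wb$ mass [2] or, for total rates, by global subtraction (GS) of the on-shell pair cross section [3]. Event generators use diagram removal, without (DR1) [4] or with (DR2) [5] the interference, or diagram subtraction (DS) [4,6]. A subtraction for the one-loop $tWb$ amplitude has been developed in [7].

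Demartin, Maier, Maltoni, Mawatari and Zaro [1] applied these techniques in the first NLO computation of $tWH$. At 13 TeV and with a static scale, they found 21.72 fb with DR1, 16.28 fb with DR2, 20.17 and 16.00 fb with two versions of DS, and 15.9(5) fb with GS. They proposed the difference between DR1 and DR2 as the uncertainty of the process definition. DR2 is still used for the reference cross sections [8].

Two recent works mark the present status. Hurley, Ježo and Lindert [9] have matched the complete off-shell process to parton showers. This needs no removal, but it separates $t\bar tH$ from $tWH$ only probabilistically, and their standalone $tWH$ generator uses DR. Durieux, El Faham, Frederix, Pagani and Zaro [10] have shown that DR1 and DR2 violate unitarity at high energy, with tails of equal size and opposite sign. Their window removal, DR$_W$, cures the tails. It introduces a mass window, inside which it coincides with DR2 and remains gauge dependent.

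The aim of this paper is to give a definition that is free of these defects. We use two textbook facts: a resonance occupies a definite partial wave, and different waves do not interfere once the angles are integrated over [11]. To our knowledge they have not been used to define an NLO cross section in the presence of a resonant overlap. As in the pole scheme [12], the amplitude is split into gauge-invariant parts. Here, however, no momentum is moved on shell and the parts are orthogonal.

Our results are analytic. We have run no simulation, and the cross sections we quote are those of [1].

In section 2 we define the projection and derive its main properties. In section 3 we show that it can be inserted in an NLO computation and evaluated in closed form. Section 4 gives an explicit example for $tW$ and treats the high-energy limit. Section 5 discusses the combination of $tWH$ with $t\bar tH$, fiducial cuts and non-standard Higgs couplings. We summarise in section 6. Appendix A treats the complete $WbWbH$ final state.

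## 2 Projection of the top quark pair contribution

We consider the channels $gg$, $q\bar q$ and $b\bar b\to tW^-\bar bH$, with incoming momenta $k_1,k_2$ and $\hat s=(k_1+k_2)^2$. The charge-conjugate process is analogous, and $tW$ is obtained by dropping the Higgs boson. As in [1], the external $t$, $W$ and $H$ are stable, the bottom mass and Yukawa coupling vanish, and $m_W+m_H>m_t$. We set

$$P=p_W+p_b,\qquad s=P^2,\qquad \Delta=s-m_t^2,\qquad \gamma=m_t\Gamma_t .$$

Let $X$ denote the parton momentum fractions together with $p_t$ and $p_H$. These variables fix $P$. The only remaining variable is the direction $\mathbf n$ of the $\bar b$ in the rest frame of $P$, where its energy is $E_b=(s-m_W^2)/(2\sqrt s)$. The real-emission cross section is

$$d\sigma=dX\,\langle|\mathcal A|^2\rangle,\qquad \langle f\rangle=\int\frac{d\Omega_{\mathbf n}}{4\pi}\,f(\mathbf n). \tag{1}$$

The measure $dX$ contains the parton densities, the flux, the averaging factors and the two-body phase-space volume $E_b/(4\pi\sqrt s)$. We write $(\mathcal A,\mathcal B)$ for $\mathcal A^*\mathcal B$ summed over spins and colours, and $|\mathcal A|^2=(\mathcal A,\mathcal A)$.

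The scales $\mu_R$ and $\mu_F$ may be static or may depend on $p_t$ and $p_H$. All wave functions other than those of the $W$ and the $\bar b$, and any gauge-fixing vector, are taken independent of $\mathbf n$.

The tree amplitude at zero width is $\mathcal A=\mathcal A_{1t}+\mathcal A_{2t}$. The diagrams with the resonant propagator sum to

$$\mathcal A_{2t}=\frac{g}{\sqrt2}\,\bar\Psi(X)\,\frac{m_t-\not\!P}{\Delta}\,\not\!\varepsilon^{\,*}_\lambda\,P_L\,v_h . \tag{2}$$

Here $h$ and $\lambda$ are the helicities of the $\bar b$ and of the $W$ in the rest frame of $P$. The production spinor $\bar\Psi$ is gauge dependent, but it does not depend on $\mathbf n$. The DR1 and DR2 matrix elements are $|\mathcal A_{1t}|^2$ and $|\mathcal A|^2-|\mathcal A_{2t}|^2$.

**The projector.** The spinor $v_h$ has definite chirality and is an eigenvector of $\boldsymbol\sigma\cdot\mathbf n$. The longitudinal polarisation vector obeys

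$$\varepsilon_0=\frac{p_W}{m_W}-\frac{m_W\,p_b}{p_W\cdot p_b},\qquad \not\!\varepsilon_0\,v_h=\frac{\not\!P}{m_W}\,v_h=\frac{\sqrt s}{m_W}\,\gamma^0v_h . \tag{3}$$

For $\lambda=\pm1$, the matrix $\boldsymbol\sigma\cdot\boldsymbol\varepsilon^*_\lambda$ is $\sqrt2$ times a raising or lowering operator along $\mathbf n$. It annihilates $v_h$ for $\lambda=-2h$ and reverses its spin for $\lambda=2h$.

For $\lambda=0$ and $\lambda=2h$, therefore, $\not\!\varepsilon^{\,*}_\lambda v_h$ is a non-zero two-component spinor whose length is independent of $\mathbf n$. We call $\chi_{h\lambda}(\mathbf n)$ this spinor normalised to unit length. It satisfies

$$\chi_{h\lambda}\chi_{h\lambda}^\dagger=\tfrac12(1\pm\boldsymbol\sigma\cdot\mathbf n),\qquad \langle\chi_{h\lambda}\chi_{h\lambda}^\dagger\rangle=\tfrac12\,\mathbb 1 . \tag{4}$$

For any amplitude that is integrable over the sphere we define

$$(\Pi\mathcal A)_{h\lambda}=c_{h\lambda}\,\chi_{h\lambda}(\mathbf n),\qquad c_{h\lambda}=2\,\langle\mathcal A_{h\lambda}\,\chi^\dagger_{h\lambda}\rangle\qquad(\lambda=0,\,2h), \tag{5}$$

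and $(\Pi\mathcal A)_{h,-2h}=0$. The coefficient $c_{h\lambda}$ is a row spinor. Phase conventions for $v_h$ and $\varepsilon_\lambda$ drop out of it, because they enter $\mathcal A$ and $\chi$ in the same way.

Equation (4) gives $\Pi^2=\Pi$ and $\langle(\mathcal A-\Pi\mathcal A)_{h\lambda}\,\chi_{h\lambda}^\dagger\rangle=0$. Hence

$$\big\langle(\mathcal B,\ \mathcal A-\Pi\mathcal A)\big\rangle=0\qquad\text{whenever}\quad\Pi\mathcal B=\mathcal B . \tag{6}$$

Such a $\mathcal B$ is bounded on the sphere, so eq. (6) does not need $\mathcal A$ to be square integrable. This matters because $|\mathcal A|^2$ has collinear singularities. We check in section 3.1 that $\mathcal A$ itself is integrable.

The components of $\chi$ are Wigner functions $D^{1/2}$, so $\Pi\mathcal A$ is the $J=1/2$ term of the Jacob–Wick expansion [11]. The amplitude (2) is an $\mathbf n$-independent row spinor times $\chi_{h\lambda}$. Thus, in every gauge and for every $s$,

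$$\Pi\mathcal A_{2t}=\mathcal A_{2t}. \tag{7}$$

The same holds for any Lorentz-covariant off-shell $Wtb$ vertex, see appendix A.

**PW (partial-wave removal).** We define the single-top and the resonant amplitudes by

$$\mathcal A_S=(1-\Pi)\mathcal A,\qquad \mathcal A_R=\frac{\Delta}{\Delta+i\gamma}\,\Pi\mathcal A . \tag{8}$$

The width enters as an overall factor [13], applied only to the wave that contains the resonance. In parallel with DR there are two versions.

- **PW1 (without interference):**
$$|\mathcal A|^2_{\rm PW1}=|\mathcal A_S|^2 . \tag{9}$$
- **PW2 (with interference):**
$$|\mathcal A|^2_{\rm PW2}=|\mathcal A_S|^2+2\,\mathrm{Re}\,(\mathcal A_R,\mathcal A_S). \tag{10}$$

They have the following properties.

**Property 1 (gauge invariance and absence of the pole).** *Both $\mathcal A_S$ and $\mathcal A_R$ are invariant under QCD and electroweak gauge transformations, at every phase-space point and for every $\Gamma_t$. Moreover*

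$$\mathcal A_S=(1-\Pi)\mathcal A_{1t}, \tag{11}$$

*so that PW1 is non-negative, regular at $s=m_t^2$ and independent of $\Gamma_t$.*

Indeed, $\mathcal A$ is a complete on-shell tree amplitude, and $\Pi$ takes linear combinations of its values at physical momenta with purely kinematic coefficients. This gives gauge invariance for $\Delta\ne0$. Equation (11) follows from eq. (7), and continuity extends the statement to $\Delta=0$.

Equation (11) says that the whole gauge dependence of the DR1 amplitude lies in its $J=1/2$ wave.

**Property 2 (absence of interference).** *For every observable $O$ that depends only on $X$,*

$$\sigma_{\rm PW2}[O]-\sigma_{\rm PW1}[O]=\int dX\,O(X)\ 2\,\mathrm{Re}\,\big\langle(\mathcal A_R,\mathcal A_S)\big\rangle=0 . \tag{12}$$

The prefactor in $\mathcal A_R$ does not depend on $\mathbf n$, so $\Pi\mathcal A_R=\mathcal A_R$. By eq. (6) the angular average vanishes at each $X$.

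The infrared-safe observables covered by eq. (12) include the total rate and all joint distributions of $p_t$ and $p_H$. No sum over the top spin was needed, so the top quark and the Higgs boson may also be decayed, with spin correlations. For these observables we write $\sigma_{\rm PW}$ for the common value.

**Property 3 (minimality and uniqueness).** *Consider all removals $\mathcal A\to\mathcal A-\mathcal B$ in which $\mathcal B$ has the angular structure of a spin-$1/2$ decay, $\Pi\mathcal B=\mathcal B$. They include DR1 in every gauge. Then $\mathcal B=\Pi\mathcal A$ gives the smallest rate. It is also the only choice whose remainder has zero average interference with every amplitude of this structure.*

To see this, write $\mathcal A-\mathcal B=\mathcal A_S+(\Pi\mathcal A-\mathcal B)$ and use eq. (6):

$$\big\langle|\mathcal A-\mathcal B|^2-|\mathcal A_S|^2\big\rangle=\big\langle|\Pi\mathcal A-\mathcal B|^2\big\rangle\ge0 . \tag{13}$$

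The average interference of $\mathcal A-\mathcal B$ with the test amplitude $\Pi\mathcal A-\mathcal B$ is twice the right-hand side. It vanishes only for $\mathcal B=\Pi\mathcal A$.

Taking $\mathcal B=\mathcal A_{2t}$ gives the formula that is most convenient in practice:

$$\boxed{\ \sigma_{\rm PW}[O]=\sigma_{\rm DR1}[O]-\frac12\int dX\,O(X)\sum\big|c_{h\lambda}[\mathcal A_{1t}]\big|^2\ } \tag{14}$$

The sum runs over spins, colours and the two components of $c_{h\lambda}$. An existing DR1 result is thus made gauge invariant by subtracting one tree-level integral, which has no resonance and, as we now show, is finite.

## 3 Setup for NLO computations

### 3.1 Infrared limits

**Property 4 (infrared structure).** *The difference between the PW1 and DR1 matrix elements is absolutely integrable in four dimensions. For $\Gamma_t\ne0$ the same is true of PW2. The virtual corrections and the infrared counterterms of an NLO computation are therefore unchanged.*

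The value of $\hat s$ is bounded by the collider energy. All momenta and polarisation vectors are then bounded in the rest frame of $P$. Below, $C$ denotes constants that may depend on the collider energy and on the masses.

We first locate the singular denominators. Each propagator carries either the total momentum $p_S$ of a set $S$ of final-state particles, or $k_1-p_S$.

In the first case $p_S^2\ge(\sum_Sm_i)^2$. Since $m_W+m_H>m_t$, this lies strictly above the pole, except for the resonant propagator in eq. (2).

In the second case, let $M_1$ and $M_2$ be the invariant masses of $S$ and of its complement. The invariants $\hat t=(k_1-p_S)^2$ and $\hat u=(k_2-p_S)^2$ satisfy

$$\hat t\hat u\ge M_1^2M_2^2,\qquad \hat t+\hat u=M_1^2+M_2^2-\hat s\le0 .$$

Thus $\hat t\le-M_1^2M_2^2/\hat s$, which stays away from zero unless one of the two sets is the $\bar b$ alone.

The only denominators of $\mathcal A_{1t}$ that can vanish are therefore

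$$p_b\cdot k_i=E_b\,\omega_i\,(1-\cos\theta_i),$$

and each diagram has at most one of them. Here $\omega_i$ is the energy of parton $i$ in the rest frame of $P$. It satisfies $\omega_i\ge\sqrt s/2$, because $(k_i-P)^2\le0$.

The corresponding numerators vanish like $\sqrt{p_b\cdot k_i}$.

- In the $gg$ channel we choose the gluon polarisations $\epsilon_i$ transverse in the rest frame of $P$. The numerator contains
$$(\not\!k_i-\not\!p_b)\not\!\epsilon_i\,v_h=-(2p_b\cdot\epsilon_i+\not\!\epsilon_i\not\!k_i)\,v_h .$$
The claim follows from $|p_b\cdot\epsilon_i|\le E_b\sin\theta_i$ and $\|\not\!k_iv_h\|^2=4\omega_i\,p_b\cdot k_i$.

- In the $b\bar b$ channel a gluon of momentum $q=k_2-p_b$ couples $j^\mu=\bar v(k_2)\gamma^\mu v_h$ to a conserved current. We may replace $j$ by $j'=j-q\,(j\cdot k_1)/(q\cdot k_1)$, where $2q\cdot k_1\ge m_t^2$. Then $j'\cdot k_1=0$ and $j'\cdot k_2=O(p_b\cdot k_2)$. The components transverse to the beams obey $|j_\perp|^2=4p_b\cdot k_2$ and $q_\perp^2\le2p_b\cdot k_2$. Hence $j'=O(\sqrt{p_b\cdot k_2})$.

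It follows that

$$|\mathcal A_{1t}|\le\frac{C}{\sqrt{E_b}}\Big(\frac1{\theta_1}+\frac1{\theta_2}\Big),\qquad|\Pi\mathcal A_{1t}|\le\frac{C}{\sqrt{E_b}} . \tag{15}$$

The second bound follows from the first, since $1/\theta$ is integrable on the sphere.

By eq. (11), the difference between PW1 and DR1 is $|\Pi\mathcal A_{1t}|^2-2\,\mathrm{Re}\,(\mathcal A_{1t},\Pi\mathcal A_{1t})$. It is bounded by $CE_b^{-1}(1/\theta_1+1/\theta_2)$. The factor $E_b^{-1}$ cancels against the two-body volume in $dX$, and the angular integral converges. For $\Gamma_t\neq0$ we also have $|\mathcal A_R|\le C/\sqrt{E_b}$, which proves the statement for PW2.

### 3.2 Evaluation of the projection

**Property 5 (closed form).** *For $tW$ and $tWH$, the coefficients $c_{h\lambda}$ are combinations of logarithms with algebraic coefficients, which can be obtained by a finite reduction.*

In $\mathcal A_{h\lambda}\chi^\dagger_{h\lambda}$ the wave functions appear only through $v_hv_h^\dagger$ and $\varepsilon_\lambda^{*\mu}\varepsilon_\lambda^\nu$. Both are polynomials in $\mathbf n$. Since $p_W=P-p_b$ and $p_b^2=0$, every denominator is, up to a sign,

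$$D_i=a_i-\mathbf b_i\cdot\mathbf n .$$

A diagram has at most three denominators for $tWH$, and at most two for $tW$. By section 3.1, $a_i>|\mathbf b_i|$ except for the collinear ones. For these we shift $a_i\to a_i+\rho$ and let $\rho\to0^+$ at the end. The limit exists by eq. (15) and dominated convergence.

The reduction follows the pattern of one-loop tensor reduction [14]. We describe it for linearly independent $\mathbf b_i$; degenerate configurations follow by continuity.

1. *Three denominators.* Let $\mathbf n_0$ be the point of $\mathbb R^3$ where all three vanish. It is not on the unit sphere, since the $D_i$ are positive there. The vector $\mathbf n-\mathbf n_0$ is linear and homogeneous in the $D_i$. Inserting $1=(\mathbf n-\mathbf n_0)\cdot(\mathbf n+\mathbf n_0)/(1-\mathbf n_0^2)$ cancels one denominator in each term.

2. *Two denominators.* Split $\mathbf n$ into its part $\mathbf n_\parallel$ in the plane of $\mathbf b_1,\mathbf b_2$ and a normal component $n_\perp$. Odd powers of $n_\perp$ integrate to zero, and $n_\perp^2=1-\mathbf n_\parallel^2$. The numerator becomes a polynomial in $D_1$ and $D_2$.

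3. *One denominator.* Averaging over the azimuth around $\mathbf b$ turns the numerator into a polynomial in $D$.

Apart from averages of polynomials, only two standard integrals [15] remain:

$$\Big\langle\frac1D\Big\rangle=\frac1{2|\mathbf b|}\ln\frac{a+|\mathbf b|}{a-|\mathbf b|},\qquad\Big\langle\frac1{D_1D_2}\Big\rangle=\frac1{2Z}\ln\frac{Y+Z}{Y-Z}, \tag{16}$$

with

$$Y=a_1a_2-\mathbf b_1\cdot\mathbf b_2,\qquad Z^2=Y^2-(a_1^2-\mathbf b_1^2)(a_2^2-\mathbf b_2^2).$$

The second follows from one Feynman parameter and $\langle D^{-2}\rangle=1/(a^2-\mathbf b^2)$.

## 4 $tW$ production

### 4.1 An explicit example

In $q\bar q\to tW^-\bar b$ with a light quark $q$, the amplitude $\mathcal A_{1t}$ is a single diagram. Let $k=k_1+k_2$ and let $j$ be the light-quark current. Then

$$\mathcal A_{1t}=\mathcal N\,\frac{\bar u_t\not\!\varepsilon^{\,*}_\lambda P_L(\not\!k-\not\!p_b)\not\!j\,v_h}{D},\qquad D=(k-p_b)^2,$$

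where $\mathcal N$ is $gg_s^2/(\sqrt2\,\hat s)$ times the colour factor. Only $h=+1/2$ contributes.

In the rest frame of $P$ we write $x_\pm=x^0\pm\boldsymbol\sigma\cdot\mathbf x$ for a four-vector $x$, and $N_\pm=(1\pm\boldsymbol\sigma\cdot\mathbf n)/2$. Let $\tau$ be the left-handed component of $u_t$, and write $v_h=\sqrt{2E_b}\,\eta$ with $\eta\eta^\dagger=N_-$. The amplitude becomes

$$\mathcal A_{1t}=\mathcal N\sqrt{2E_b}\ \tau^\dagger(\varepsilon^*_\lambda)_+\,(k_--2E_bN_-)\,j_+\,\eta/D .$$

For $\lambda=0$ we have $\chi_0=\eta$ and $(\varepsilon_0)_+=(\sqrt s/m_W)N_--(m_W/\sqrt s)N_+$. For $\lambda=1$ we have $(\varepsilon_1^*)_+=\sqrt2\,\chi_1\eta^\dagger$ and $\chi_1\chi_1^\dagger=N_+$. Equation (5) gives

$$\begin{aligned}
c_0&=2\mathcal N\sqrt{2E_b}\ \tau^\dagger\Big\langle\Big[\frac{\sqrt s}{m_W}N_-(k_--2E_b)-\frac{m_W}{\sqrt s}N_+k_-\Big]\frac{j_+N_-}{D}\Big\rangle,\\
c_1&=4\mathcal N\sqrt{E_b}\ \tau^\dagger\Big\langle\frac{N_+}{D}\,\mathrm{tr}\big[N_-(k_--2E_b)j_+\big]\Big\rangle .
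\end{aligned}\tag{17}$$

The numerators are quadratic in $\mathbf n$, and $D=a-\mathbf b\cdot\mathbf n$ with $a=\hat s-2E_bk^0$ and $\mathbf b=-2E_b\mathbf k$. All that is needed is

$$\Big\langle\frac{\{1,\ n^i,\ n^in^j\}}{D}\Big\rangle=\frac1{|\mathbf b|}\Big\{Q_0,\ \ \hat b^iQ_1,\ \ \tfrac13\delta^{ij}(Q_0-Q_2)+\hat b^i\hat b^jQ_2\Big\},$$

where the $Q_\ell$ are Legendre functions of the second kind with argument $a/|\mathbf b|$.

### 4.2 High-energy behaviour

The origin of the unitarity violation found in [10] can be read off eqs. (2) and (3). Since $(m_t-\not\!P)\not\!P=-\Delta-m_t(m_t-\not\!P)$,

$$\mathcal A_{2t}\big|_{\lambda=0}=-\frac{g}{\sqrt2\,m_W}\,\bar\Psi\Big[1+m_t\,\frac{m_t-\not\!P}{\Delta}\Big]P_Lv_h . \tag{18}$$

The first term in the bracket is a contact term. It has no pole, and at large $s$ it exceeds the second by a factor of order $\sqrt s/m_t$. It cancels against an opposite term in $\mathcal A_{1t}$, and both versions of DR spoil this cancellation. The contact term is purely $J=1/2$, however, so the cancellation takes place entirely inside $\Pi\mathcal A$.

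**Property 6 (high-energy limit).** *Consider the $gg$ and light $q\bar q$ channels with Standard Model couplings and $N$ final-state particles ($N=3$ for $tW$, $N=4$ for $tWH$). Let $\Lambda=\sqrt{\hat s}\to\infty$ at fixed generic angles and energy fractions. Then*

$$|\mathcal A_S|,\ |\mathcal A_R|=O\big(\Lambda^{2-N}\ln\Lambda\big). \tag{19}$$

This is the power law of the physical amplitude. The contact term left over by DR scales as $\Lambda^{3-N}/m_W$.

To derive eq. (19) we work in 't Hooft–Feynman gauge. Let $\mathcal A^\mu$ be the amplitude without the $W$ polarisation vector, and $\mathcal A_\phi$ the amplitude with the $W$ replaced by its Goldstone boson. With a suitable phase for the latter, the tree-level Ward identity is $p_W\cdot\mathcal A=m_W\mathcal A_\phi$ [16]. By eq. (3), the longitudinal amplitude is

$$\mathcal A_\phi-m_W\,\frac{p_b\cdot\mathcal A}{p_W\cdot p_b}.$$

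No polarisation vector now grows with $\Lambda$, and no coupling has negative mass dimension. Each diagram is therefore $O(\Lambda^{2-N})$ wherever its denominators are of order $\Lambda^2$.

As $\mathbf n$ runs over the sphere at generic $X$, two kinds of denominator can become small. The first is $p_b\cdot k_i$, which gives a factor $1/\theta_i$ as in section 3.1. The second is $(p_t+p_W)^2$ for $tW$, or $(p_W+p_H)^2-m_W^2$ for $tWH$. It is bounded below by a constant times $\Lambda^2\theta_*^2+m_W^2$, where $\theta_*$ is the angle between the two particles. The remaining $\mathbf n$-dependent denominator, $(p_t+p_W+p_H)^2$, exceeds $(p_t+p_H)^2$ and stays of order $\Lambda^2$.

The singular directions are distinct, so with a constant $C'$ independent of $\Lambda$

$$|\mathcal A|\le C'\Lambda^{2-N}\Big[\frac1{\theta_1}+\frac1{\theta_2}+\frac1{\theta_*^2+m_W^2/\Lambda^2}\Big].$$

Hence $\langle|\mathcal A|\rangle=O(\Lambda^{2-N}\ln\Lambda)$. By eq. (5), $|\Pi\mathcal A|$ is at most a constant times $\langle|\mathcal A|\rangle$, and eq. (19) follows.

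## 5 $tWH$ production

### 5.1 Inclusive results

The difference between removal with and without interference is 5.4 fb in [1], or 25% of the DR1 rate. By eq. (12), the corresponding difference between PW1 and PW2 is exactly zero. This holds for the total rate and in each bin of the top-quark and Higgs distributions. For non-negative parton densities, eq. (14) also places $\sigma_{\rm PW}$ below the DR1 result obtained in any gauge.

The physical effect that DR counts as interference is still present. By eqs. (6) and (7),

$$\langle(\mathcal A_{2t},\mathcal A_{1t})\rangle=\langle(\mathcal A_{2t},\Pi\mathcal A_{1t})\rangle ,$$

so it belongs entirely to the $J=1/2$ wave, where it is part of a gauge-invariant line shape. For an observable $O(X)$ this line shape is

$$F(s')=\int dX\,\delta(P^2-s')\,O(X)\,\big\langle|\Delta\,\Pi\mathcal A|^2\big\rangle,\qquad\sigma_R[O]=\int\frac{ds\,F(s)}{\Delta^2+\gamma^2}. \tag{20}$$

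It is infrared finite by eq. (15), and non-negative for $O\ge0$. The complete rate is $\sigma_{\rm PW}+\sigma_R$, with no third term.

In applications $t\bar tH$ is usually generated with on-shell top quarks. The following result gives what must then be added. We set $F=0$ outside its support. We assume that $F$ is twice continuously differentiable near $m_t^2$, which is the usual regularity assumption of a narrow-width expansion.

**Property 7 (relation to global subtraction).** *As $\Gamma_t\to0$,*

$$\sigma_R=\sigma_{\rm LO}(t\bar tH)\,\frac{\Gamma(t\to Wb)}{\Gamma_t}+\delta\sigma+o(1), \tag{21}$$

*where*

$$\delta\sigma=\int_0^\infty\frac{dy}{y^2}\,\big[F(m_t^2+y)+F(m_t^2-y)-2F(m_t^2)\big]. \tag{22}$$

*For real couplings, and for observables invariant under reflection in a plane containing the beams,*

$$\sigma_{\rm GS}=\sigma_{\rm PW}+\delta\sigma . \tag{23}$$

Equation (21) is the standard finite-part expansion of a Breit–Wigner distribution [17]. Add and subtract $F(m_t^2)$ in eq. (20), integrating over the whole real line. The constant gives $\pi F(m_t^2)/\gamma$. This is the narrow-width cross section, because $\Delta\,\Pi\mathcal A$ equals the residue of $\mathcal A_{2t}$ at $\Delta=0$. The remainder, symmetrised in $\Delta$, has a numerator of order $y^2$ and tends to eq. (22) by dominated convergence.

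For eq. (23), recall that GS uses the amplitude $\mathcal A_{1t}+\mathcal R/(\Delta+i\gamma)$ with $\mathcal R=\Delta\,\mathcal A_{2t}$. It subtracts the first term of eq. (21) and takes $\Gamma_t\to0$. The part of this amplitude with $J\ge3/2$ is $\mathcal A_S$. Its $J=1/2$ part is $\mathcal A_R+i\gamma\,\Pi\mathcal A_{1t}/(\Delta+i\gamma)$, whose averaged square exceeds that of $\mathcal A_R$ by

$$\frac{\gamma^2\langle|\Pi\mathcal A_{1t}|^2\rangle-2\gamma\,\mathrm{Im}\,\langle(\mathcal R,\mathcal A_{1t})\rangle}{\Delta^2+\gamma^2}.$$

The integral of the first term tends to zero by dominated convergence. In the second term, the colour factors, the polarisation sums and the relative coefficients of the diagrams are real. An imaginary part can come only from traces with $\gamma_5$, and it contains an odd number of Levi-Civita tensors. It is therefore odd under the reflection and integrates to zero. This proves eq. (23).

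The quantity $\delta\sigma$ is gauge invariant and has no free parameter. It must be kept when PW is combined with on-shell $t\bar tH$. In particular, $\sigma_{\rm PW}$ alone should not be expected to reproduce the GS value of [1]. The agreement of DR2 and DS2 with GS was a numerical observation, whereas eq. (23) is an identity.

### 5.2 Results with fiducial cuts

A $b$-jet veto depends on $\mathbf n$, so eq. (12) does not apply to it. One option is to keep $\Pi$ and use PW2. The difference between PW2 and PW1 is then a gauge-invariant measure of the interference inside the cuts, and it can replace the difference between DR2 and DR1 proposed in [1].

Alternatively, the projector can be adapted to the cuts. Let $\Theta_2(\mathbf n)$ be the characteristic function of the region $p_T(\bar b)>p_{\rm cut}$, $|\eta(\bar b)|<\eta_{\rm cut}$, and let $\Theta_1=1-\Theta_2$. In each helicity channel with $\lambda=0,2h$ we define

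$$\Pi_{\rm fid}\mathcal A=\sum_{r=1,2}\Theta_r\,\langle\Theta_r\mathcal A\chi^\dagger\rangle\,G_r^{-1}\chi,\qquad G_r=\langle\Theta_r\chi\chi^\dagger\rangle=\tfrac12\big(\langle\Theta_r\rangle\pm\boldsymbol\sigma\cdot\langle\Theta_r\mathbf n\rangle\big). \tag{24}$$

A region of zero measure is omitted. Otherwise $|\langle\Theta_r\mathbf n\rangle|<\langle\Theta_r\rangle$, so $G_r$ is invertible.

By direct substitution, $\Pi_{\rm fid}$ is an orthogonal projector that commutes with each $\Theta_r$ and leaves $\mathcal A_{2t}$ unchanged. The derivations of Properties 1 and 2 apply word for word. *The interference now vanishes separately in the vetoed region and in the tagged one.*

Property 4 also holds. We use

$$p_T^2(\bar b)=\frac{2(p_b\cdot k_1)(p_b\cdot k_2)}{k_1\cdot k_2}\le2\,p_b\cdot k_i\le E_b\,\omega_i\,\theta_i^2 .$$

Region 1 thus contains caps around the beam directions whose radius is bounded below. This bounds $G_1^{-1}$, and eq. (15) holds there. In region 2 we have $p_b\cdot k_i>p_{\rm cut}^2/2$, so $\mathcal A_{1t}$ is bounded, and Bessel's inequality bounds the norm of its projection. The price of eq. (24) is that the definition depends on the cut, and the averages must in general be computed numerically.

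A mass window can be included in the same way. Multiplying $\Pi$ by the characteristic function of a window in $s$ around $m_t^2$ gives another orthogonal projector. The resulting scheme keeps the full amplitude outside the window, as DR$_W$ does [10], and it is gauge invariant inside the window as well.

### 5.3 Higgs characterisation

The projector does not depend on any coupling. Properties 1–5 therefore hold for the CP-mixed Yukawa interaction and the rescaled $HWW$ coupling considered in [1], with the amplitude taken in unitary gauge.

The amplitude is linear in the scalar, pseudoscalar and $HWW$ couplings, so $\sigma_{\rm PW}$ is a quadratic form in these three parameters. In DR2 its dependence on the CP phase mixes two effects: the interference between the Higgs couplings within $tWH$, and the interference with $t\bar tH$ [1]. In $\sigma_{\rm PW}$ the second effect is absent for every value of the phase.

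## 6 Summary

We have defined $tW$ and $tWH$ production at NLO by removing the $J=1/2$ wave of the $Wb$ pair from the real-emission amplitude. The table compares the result with the existing local prescriptions.

| Scheme | Gauge invariant | Arbitrary input | Real-emission weight non-negative | Free of the contact-term growth |
|---|---|---|---|---|
| DR1 [4] | no | gauge | yes | no |
| DR2 [5] | no | gauge | no | no |
| DS [4,6] | for $\Gamma_t\to0$ | mapping, profile | no | yes |
| DR$_W$ [10] | outside the window | window, gauge | no | yes |
| PW1 | exactly | none | yes | yes |

The interference with the top-pair amplitude vanishes for the total rate and for all top-quark and Higgs distributions. Among removals of a spin-$1/2$ decay amplitude, PW is singled out by orthogonality and by minimality. It can be obtained from a DR1 computation through eq. (14), and it reproduces global subtraction through eq. (23).

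Three limitations should be kept in mind.

- The cancellation in eq. (12) is a fixed-order statement. It is not exact after a parton shower, or with a scale that depends on $\mathbf n$ such as $H_T/4$. In those cases PW2 retains the residual interference.
- The construction does not extend directly to NNLO, where gluons connecting production and decay spread the resonance over other waves.
- The numerical values of $\sigma_{\rm PW}$ and $\delta\sigma$ at the LHC remain to be computed.

## Appendix A: The $WbWbH$ final state in the four-flavour scheme

The projector can also be defined for massive $b$ quarks and for a general vertex. Let the $W$ and $\bar b$ wave functions at direction $\mathbf n$ be obtained from those at $\hat{\mathbf z}$ by a rotation $R$, as in [11]. Let $V_{h\lambda}(\mathbf n)$ be any Lorentz-covariant, Dirac-spinor-valued vertex built from these wave functions and from $p_W$ and $p_b$.

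Covariance gives $V_{h\lambda}(\mathbf n)=S(R)\,V_{h\lambda}(\hat{\mathbf z})$, where $S=D^{1/2}\oplus D^{1/2}$. Rotations about $\hat{\mathbf z}$ show that $V_{h\lambda}(\hat{\mathbf z})$ is a spin eigenvector with an eigenvalue of modulus $|h-\lambda|$. It therefore vanishes unless $|h-\lambda|=1/2$.

In that case both Weyl components of $V_{h\lambda}(\mathbf n)$ are $\mathbf n$-independent multiples of a unit spinor $\chi_{h\lambda}(\mathbf n)=D^{1/2}(R)\,\chi_{h\lambda}(\hat{\mathbf z})$, which satisfies eq. (4). With this $\chi$, eqs. (5)–(7) hold unchanged.

Now consider the tree amplitude for $W^+bW^-\bar bH$, with massive $b$ quarks and a complex top mass [18]. Fix the parton momenta, $p_H$ and the total momenta of the two $Wb$ pairs. Let $\Pi_+$ and $\Pi_-$ project the two pairs onto $J=1/2$. They act on different angles and helicities, so they commute. Averaging over both spheres and using eq. (6) on each,

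$$\begin{aligned}\langle|\mathcal A|^2\rangle={}&\langle|\Pi_+\Pi_-\mathcal A|^2\rangle+\langle|\Pi_+(1-\Pi_-)\mathcal A|^2\rangle\\&+\langle|(1-\Pi_+)\Pi_-\mathcal A|^2\rangle+\langle|(1-\Pi_+)(1-\Pi_-)\mathcal A|^2\rangle .\end{aligned}\tag{25}$$

By eq. (7), $1-\Pi_+$ annihilates every diagram with a resonant top propagator, and $1-\Pi_-$ every diagram with a resonant antitop propagator. The four terms thus describe $t\bar tH$, $tW^-\bar bH$, $\bar tW^+bH$ and non-resonant production. Each is non-negative and gauge invariant, and at the physical top width they add up exactly to the complete LO off-shell cross section.
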